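\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stabilization by degenerate diffusion]{The sharp threshold for stabilization by degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

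\begin{abstract}
Gradient reaction-diffusion systems with the Neumann boundary condition have no stable patterns in convex domains. We determine when this classical principle survives for the $p$-Laplacian: in uniformly convex domains of $\R^n$ it holds for all systems if and only if $p\leq\max\{n,2\}$. For every larger $p$ and in every domain we construct uncountably many nonconstant local minimizers, as well as patterns that are exponentially stable under the flow. Our methods also extend the variational stabilization of $p$-elasticae to sphere-valued maps in any dimension, and settle the stability problem for flat-core equilibria left open by Takeuchi and Yamada.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a diffusive system is whether it can sustain a stable pattern. In this paper we determine, in every space dimension, when the nonlinearity of diffusion alone makes this possible. Let $p\in(1,\infty)$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $W\in C^2(\R^N)$. We consider the energy
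\[
\E[u]=\E[u;\Omega]:=\int_\Omega\Big(\frac1p|\nabla u|^p+W(u)\Big)dx,\qquad u:\Omega\to\R^N,
\]
where $|\cdot|$ is the Euclidean norm, and its gradient flow
\begin{equation}\label{eq:flow}
v_t=\Delta_pv-\nabla W(v)\ \text{ in }\Omega,\qquad |\nabla v|^{p-2}\partial_\nu v=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Delta_pv=\Div(|\nabla v|^{p-2}\nabla v)$. We call $u\in W^{1,p}\cap L^\infty$ a \emph{local minimizer} if $\E[v]\geq\E[u]$ for all $v\in W^{1,p}\cap L^\infty$ sufficiently close to $u$ in $W^{1,p}$. No boundary values are prescribed. For linear diffusion the following theorem is due to Casten--Holland and Matano if $N=1$, and to Jimbo--Morita and Lopes for systems.

\begin{theorem}[\cite{CH,Matano,JM,Lopes}]\label{thm:CHM}
If $p=2$, $\Omega$ is smooth and convex, and $W$ is smooth, then every local minimizer of $\E$ is constant.
\end{theorem}

On the other hand, Miura and Yoshizawa \cite{MY} found that degenerate diffusion creates new local minimizers in a one-dimensional problem, that of pinned $p$-elasticae, and that this happens exactly for $p>2$. Our main result shows that the phenomenon exists in all dimensions, and that its threshold is in general not $2$. We call $\Omega$ \emph{uniformly convex} if it is smooth and convex with positive principal curvatures, or an interval if $n=1$.

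\begin{theorem}\label{thm:main}
Let $n\geq1$ and $p\in(1,\infty)$.
\begin{itemize}
\item[(i)] Let $\Omega$ be uniformly convex. If $p\leq\max\{n,2\}$, or if $N=1$ and $n\geq2$, then for every $W\in C^2(\R^N)$ all local minimizers of $\E$ are constant.
\item[(ii)] If $p>\max\{n,2\}$ and $N\geq3$, then for every $\Omega$ there is a polynomial $W$ of degree four such that $\E$ has uncountably many nonconstant local minimizers.
\end{itemize}
\end{theorem}

The potential in (ii) is of Ginzburg--Landau type with a constant external field; see \eqref{eq:GL}. The local minimizers are superpositions of \emph{compactons}, that is, solutions which are exactly constant outside a ball. The region where they are constant is called the \emph{flat core}.

Compactons can be moved at no cost, so their local minimality does not by itself prevent a perturbed solution from drifting to the boundary. Our second result excludes such a drift. We call an equilibrium $u$ \emph{exponentially stable} (with asymptotic phase) if there are $\delta,c,C>0$ such that, for every solution $v$ with $\|v(0)-u\|_{L^2}<\delta$, there is an equilibrium $u_\infty$ with $\E[u_\infty]=\E[u]$ and
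\begin{equation}\label{eq:expstable}
\|v(t)-u_\infty\|_{L^2}\leq Ce^{-ct}\|v(0)-u\|_{L^2}\qquad(t\geq0).
\end{equation}
This implies in particular that $u$ is Lyapunov stable in $L^2$.

\begin{theorem}\label{thm:dynamic}
Let $p>\max\{n,2\}$. There are a polynomial $W$ on $\R^{n+1}$, bounded below together with its Hessian, a radius $R>0$, and a nonzero map $U\in C^1_c(B_R;\R^{n+1})$ with the following property. For any $\Omega$, any $\eps>0$, and any disjoint balls $B_{\eps R}(x_1),\dots,B_{\eps R}(x_k)\subset\Omega$, the map
\[
u(x)=\sum_{i=1}^kU\Big(\frac{x-x_i}{\eps}\Big)
\]
is a local minimizer and an exponentially stable equilibrium of \eqref{eq:flow} for the potential $\eps^{-p}W$.
\end{theorem}

We next explain the relation to $p$-elasticae. For a planar curve $\gamma$ of length $L$ with endpoints $P_0,P_1$, the $p$-bending energy is the $p$-Dirichlet energy of the unit tangent $\gamma':(0,L)\to\bS^1$, whose mean is prescribed to be $(P_1-P_0)/L$. The theorem of \cite{MY} states that, if $p>2$ and $|P_1-P_0|/L\in(\frac1{p-1},1)$, then there are uncountably many local minimizers, with unbounded energy. (See \cite{MY2} for the subsequent classification of stable pinned $p$-elasticae.) To state the counterpart in higher dimensions, fix $b\in\bS^d$ and let
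\[
\A_r:=\Big\{u\in W^{1,p}(\Omega;\bS^d)\ \Big|\ \frac1{|\Omega|}\int_\Omega u\,dx=rb\Big\}.
\]

\begin{theorem}\label{thm:mean}
Let $p>\max\{n,2\}$ and $\pi_n(\bS^d)\neq0$. There is $r_0=r_0(n,p,d)\in(0,1)$ such that, for every $\Omega$ and $r\in(r_0,1)$, the functional $\int_\Omega|\nabla u|^p\,dx$ has uncountably many local minimizers in $\A_r$, and their energies are unbounded.
\end{theorem}

The topological assumption holds for $d=n$, and also for $d=2$ and every $n\geq2$ \cite{IMW}.

Our last result concerns the degenerate Chafee--Infante problem
\begin{equation}\label{eq:TY}
v_t=\lambda(|v_x|^{p-2}v_x)_x+|v|^{q-2}v(1-|v|^r)\ \text{ in }(0,1),\qquad v(0,t)=v(1,t)=0,
\end{equation}
where $p>2$, $q\geq2$, and $r,\lambda>0$. For small $\lambda$ its sign-changing equilibria have flat parts at the levels $\pm1$, and the lengths of these parts range over simplices \cite{GV,TY}. Takeuchi and Yamada \cite{TY} obtained an instability result on the boundary of a simplex. In the interior, Takeuchi \cite{Tak} proved stability under a restricted class of perturbations, and the unrestricted question is recorded in \cite{MY} as a long-standing open problem. Following the terminology of \cite{MY}, we call the interior equilibria \emph{alternating} (Definition~\ref{def:alternating}).

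\begin{theorem}\label{thm:TY}
Every alternating equilibrium of \eqref{eq:TY} is exponentially stable, and is also Lyapunov stable in the uniform norm.
\end{theorem}

Let us compare these results with earlier work. For scalar quasilinear equations, Dipierro--Pinamonti--Valdinoci \cite{DPV} extended Theorem~\ref{thm:CHM} to solutions of class $C^2(\overline\Omega)$ with nonnegative second variation in uniformly convex domains, and asked whether the regularity assumption can be weakened. Theorem~\ref{thm:main}~(i) removes it for local minimizers and covers systems in the optimal range. Stable patterns in convex domains are known to arise from boundary reactions, by a different mechanism; see the survey \cite{Cabre}. The role of $p>n$ for solitons in $\R^n$ goes back to Derrick's scaling argument \cite{Derrick}. Topological solitons for energies containing a $p$-Dirichlet term were constructed by Benci--D'Avenia--Fortunato--Pisani \cite{BDFP}, and compactly supported solitons appear in several field theories, e.g.\ \cite{AKSW,Speight}. What we need in addition is stability under perturbations that also act on the flat core. Principles of linearized stability for the $p$-Laplacian were proved by Rynne \cite{Rynne1,Rynne2} in one-dimensional and radial settings. They concern asymptotically stable equilibria, and so do not apply to the continua considered here.

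We now describe the ideas of the proofs. Local minimality rests on a truncation lemma (Lemma~\ref{lem:truncation}): if $p>2$, then a map that is nearly constant on a collar can be made exactly constant outside, with no increase of energy at all. This reduces local minimality without boundary conditions to a global minimization problem for a single compacton. Such a reduction from local to global minimality is the strategy of \cite{MY}, where it relies on explicit formulae. Our proof of the lemma is instead an iteration, related to the energy method for free boundaries \cite{DV}.

For dynamical stability we prove a principle of linearized stability that admits flat cores (Theorem~\ref{thm:linearized}). It combines a compactness argument in the spirit of Figalli--Zhang \cite{FZ} with the classical {\L}ojasiewicz--Simon argument \cite{Simon}. To apply it we need a compacton whose second variation degenerates only along rigid motions. We start from an explicit soliton attaining a Bogomolny bound \cite{Bog}, whose second variation is a sum of squares. This soliton has an algebraic tail, but a small change of the potential cuts the tail off and preserves nondegeneracy.

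For rigidity we use translations, as in the proof of Theorem~\ref{thm:CHM}. Since second derivatives are not available, we average finite translations of the reflected map. This shows that a local minimizer is constant on the boundary, after which Derrick's argument applies.

For $n\geq2$, Theorem~\ref{thm:main} leaves one case undecided.

\begin{problem}
For which $p>n\geq2$ can a system with $N=2$ have a nonconstant local minimizer in a uniformly convex domain?
\end{problem}

The paper is arranged as follows. Section~\ref{sect:prelim} collects notation and known facts. In Section~\ref{sect:compacton} we construct minimal compactons and prove Theorems~\ref{thm:main}~(ii) and \ref{thm:mean}. Section~\ref{sect:dynamic} treats dynamical stability and contains the proofs of Theorems~\ref{thm:dynamic} and \ref{thm:TY}. In Section~\ref{sect:rigidity} we prove Theorem~\ref{thm:main}~(i).

\section{Preliminary}\label{sect:prelim}

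In Sections~\ref{sect:prelim}--\ref{sect:dynamic} we assume $p>\max\{n,2\}$, so that $W^{1,p}(\Omega)$ embeds compactly into $C(\overline\Omega)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2$, and $B_R$ for the open ball of radius $R$ centered at the origin. Positive constants $c,C$ may change from line to line. The value of a quadratic form $M$ at $\eta$ is denoted by $M[\eta]$. The Hessian of $\xi\mapsto|\xi|^p/p$ is
\[
A(\xi)[\eta]:=|\xi|^{p-2}|\eta|^2+(p-2)|\xi|^{p-4}(\xi\cdot\eta)^2,\qquad A(0):=0.
\]

\subsection{Gradient flow and regularity}\label{sect:flow}

Let $\V$ be either $W^{1,p}(\Omega;\R^N)$ (the Neumann case) or $W^{1,p}_0(\Omega;\R^N)$ (the Dirichlet case). An \emph{equilibrium} is a critical point of $\E$ in $\V$. Whenever we discuss the flow, we assume that
\begin{equation}\label{eq:W}
W\in C^2(\R^N),\qquad\inf W>-\infty,\qquad D^2W\geq-\Lambda I\quad\text{for some }\Lambda\geq0.
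\end{equation}
Then $\E+\frac\Lambda2\|\cdot\|^2$, extended by $+\infty$ outside $\V$, is convex and lower semicontinuous on $L^2$. In particular,
\begin{equation}\label{eq:semiconvex}
\E[v]-\E[w]\leq D\E[v](v-w)+\tfrac\Lambda2\|v-w\|^2\qquad(v,w\in\V).
\end{equation}

\begin{proposition}[{\cite[Chapter III]{Brezis}}]\label{prop:flow}
For each initial value in $L^2$ there is a unique solution $v\in C([0,\infty);L^2)\cap W^{1,2}_{\rm loc}((0,\infty);L^2)$ such that $v(t)\in\V$ for $t>0$ and $\langle v_t,\psi\rangle=-D\E[v]\psi$ for a.e.\ $t$ and all $\psi\in\V$. The function $\E[v(t)]$ is locally absolutely continuous on $(0,\infty)$ with derivative $-\|v_t\|^2$. Any two solutions satisfy $\|v(t)-w(t)\|\leq e^{\Lambda t}\|v(0)-w(0)\|$.
\end{proposition}

We also use the standard regularity theory.

\begin{proposition}[\cite{Tolksdorf,DKS,Lieberman}]\label{prop:regularity}
If $v\in W^{1,p}(B_2;\R^N)$ and $\Delta_pv=f\in L^\infty$, then $v\in C^{1,\alpha}(\overline{B_1})$ for some $\alpha=\alpha(n,N,p)>0$, with norm bounded in terms of $\|v\|_{W^{1,p}}$ and $\|f\|_{L^\infty}$. If $N=1$ and $\Omega$ is smooth, then bounded weak solutions of the Neumann problem for $\Delta_pv=f\in L^\infty$ belong to $C^1(\overline\Omega)$.
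\end{proposition}

\subsection{Homotopy classes}\label{sect:homotopy}

Let $Y\subset\R^N$ be a compact set containing $0$, with a Lipschitz retraction $\Pi$ of a neighborhood of $Y$ onto $Y$. Fix $\eta_0>0$ such that this neighborhood contains $\overline{B_{2\eta_0}}$. Let $B\subset\R^n$ be a ball and let $v:\overline B\to Y$ be continuous with $|v|\leq\eta_0$ on $\partial B$. Contracting the boundary values by $\Pi(tv)$, $t\in[0,1]$, we obtain a class $[v;B]\in\pi_n(Y,0)$.

This class is locally constant with respect to the uniform norm. It is also additive: if $|v|\leq\eta_0$ outside finitely many balls $B^i\subset B$ with disjoint closures, then $[v;B]$ is the sum (the ordered product if $n=1$) of the classes $[v;B^i]$. We call a compactly supported continuous map $v:\R^n\to Y$ \emph{essential} if $[v;B]$ is nontrivial for large balls $B$.

The next lemma is a simple form of concentration-compactness, cf.\ \cite{BDFP}.

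\begin{lemma}\label{lem:bump}
Let $\eta\in(0,\eta_0]$, and let $v_j\in W^{1,p}(\R^n;Y)$ be essential maps such that $\|\nabla v_j\|_{L^p}$ and the measure of $\{|v_j|\geq\eta/2\}$ are bounded. Then, after passing to a subsequence and translating each $v_j$, there is $R>0$ such that $[v_j;B_R]$ is nontrivial and, for every $R'>R$, we have $|v_j|\leq\eta$ on $B_{R'}\setminus B_R$ for all large $j$.
\end{lemma}

\begin{proof}
By Morrey's inequality the $v_j$ are uniformly H\"older continuous. Thus each point of $S_j:=\{|v_j|\geq\eta\}$ is the center of a ball of fixed radius on which $|v_j|\geq\eta/2$. It follows that $S_j$ is covered by a bounded number of unit balls. Along a subsequence this number is constant, and the distance between any two centers either stays bounded or diverges. Hence $S_j$ is covered by finitely many balls of a fixed radius $R$ whose mutual distances diverge. By additivity one of them carries a nontrivial class, and we move its center to the origin.
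\end{proof}

\section{Minimal compactons}\label{sect:compacton}

Let $Y$ be as in Section~\ref{sect:homotopy}, and let $W\in C(Y)$ satisfy
\begin{equation}\label{eq:quadratic}
c|y|^2\leq W(y)\leq C|y|^2\qquad(y\in Y).
\end{equation}

\subsection{Truncation without loss of energy}

The following lemma is where degeneracy enters.

\begin{lemma}\label{lem:truncation}
For every $M>0$ there is $\eta\in(0,\eta_0]$ with the following property. Let $R>0$ and $v\in W^{1,p}(B_{R+2};Y)$ satisfy $\E[v;B_{R+2}]\leq M$ and $|v|\leq\eta$ on $B_{R+2}\setminus B_R$. Then there is $w\in W^{1,p}(\R^n;Y)$ such that $w=v$ in $B_R$, $|w|\leq\eta_0$ outside $B_R$, $w=0$ outside $B_{R+1}$, and
\[
\E[w;\R^n]\leq\E[v;B_{R+2}].
\]
\end{lemma}

\begin{proof}
We take $\eta\leq1$ so small that $|\Pi(y)|\leq\eta_0$ for $|y|\leq\eta$. For $r\in[R,R+1]$ set
\[
e(r):=\E[v;B_{R+2}\setminus B_r],\qquad h(r):=\Big(\sup_{B_{R+2}\setminus B_r}|v|\Big)^{1-\frac2p}.
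\]
If $e(r)=0$ or $h(r)=0$ for some such $r$, then $v$ vanishes outside $B_r$ and we may take $w=v$. So assume that both are positive on $[R,R+1]$.

The closure of $B_{R+2}\setminus B_r$ is a union of closed balls of radius $1/2$, and $|v|^p\leq CW(v)$ there. Hence Morrey's inequality gives, with $C$ independent of $R$,
\begin{equation}\label{eq:h}
h(r)\leq\min\{\eta,Ce(r)^{1/p}\}^{1-\frac2p}.
\end{equation}
Suppose that $r':=r+h(r)\leq R+1$. Let $\zeta$ be the radial function that equals $1$ in $B_r$, vanishes outside $B_{r'}$, and is affine in $|x|$ in between. Put $w_r:=\Pi(\zeta v)$. On $B_{r'}\setminus B_r$ we have
\[
|\nabla\zeta|^p|v|^p=h(r)^{-p}|v|^p\leq|v|^2,\qquad W(w_r)\leq C|v|^2.
\]
By \eqref{eq:quadratic} there is thus $C_0>1$, depending only on $p,Y,\Pi,W$, such that
\[
\E[w_r;\R^n\setminus B_r]\leq C_0\big(e(r)-e(r')\big).
\]
Let $\theta:=1-1/C_0$. If $e(r')\geq\theta e(r)$, then the right-hand side is at most $e(r)$, and $w:=w_r$ has all the required properties.

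It remains to find such an $r$. Since $p>2$, we can choose $\eta$ so small that
\[
\sum_{k=0}^\infty\min\{\eta,C(\theta^kM)^{1/p}\}^{1-\frac2p}\leq1.
\]
Let $r_0:=R$ and $r_{k+1}:=r_k+h(r_k)$. As long as $e(r_{i+1})<\theta e(r_i)$ for all $i<k$, we have $e(r_k)\leq\theta^kM$, and \eqref{eq:h} ensures that $r_{k+1}\leq R+1$. If this continued for all $k$, we would obtain $e(R+1)=0$, contrary to our assumption. Hence $e(r_{k+1})\geq\theta e(r_k)$ for some $k$.
\end{proof}

\subsection{Existence and local minimality}

\begin{theorem}[Minimal compactons]\label{thm:compacton}
Assume \eqref{eq:quadratic} and $\pi_n(Y,0)\neq0$. Then
\[
m:=\inf\{\E[v;\R^n]\mid v\in W^{1,p}(\R^n;Y)\text{ is compactly supported and essential}\}
\]
is attained. If $U$ is a minimizer with $\supp U\subset B_R$, then there is $\delta>0$ such that
\begin{equation}\label{eq:free}
\E[v;B_{R+2}]\geq m\quad\text{for all }v\in W^{1,p}(B_{R+2};Y)\text{ with }\|v-U\|_{L^\infty(B_{R+2})}\leq\delta.
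\end{equation}
\end{theorem}

\begin{proof}
Mollifying and retracting a representative of a nontrivial class, we see that $m<\infty$. Let $\eta$ be given by Lemma~\ref{lem:truncation} for $M=m+1$. We apply Lemma~\ref{lem:bump} and then Lemma~\ref{lem:truncation} to a minimizing sequence. Since $W\geq0$, this gives a minimizing sequence supported in a fixed ball. A subsequence converges uniformly and weakly in $W^{1,p}$, and its limit is essential and hence a minimizer.

To prove \eqref{eq:free}, take $\delta\leq\eta$ so small that $[v;B_R]=[U;B_R]$. We may assume $\E[v;B_{R+2}]\leq m+1$. The map $w$ of Lemma~\ref{lem:truncation} is then essential, so $m\leq\E[w;\R^n]\leq\E[v;B_{R+2}]$.
\end{proof}

In the next two proofs the point $b\in\bS^d$ plays the role of the origin of $\R^N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Let $d:=\min\{n,2\}$, so that $\pi_n(\bS^d)\neq0$ by \cite{IMW}. It suffices to treat $N=d+1$, since we may add to the potential the squares of any further variables. Let $Y:=\{\frac12\leq|y|\leq2\}$ and
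\begin{equation}\label{eq:GL}
W_K(y):=K(|y|^2-1)^2+|y-b|^2.
\end{equation}
Let $U$ be given by Theorem~\ref{thm:compacton}. Comparison with a fixed essential map into $\bS^d$ bounds $m$ independently of $K$. Thus $U$ is H\"older continuous uniformly in $K$, and $\int(|U|^2-1)^2\,dx\leq C/K$. We can therefore fix $K$ so large that $||U|-1|\leq\frac14$ everywhere.

Let $R$ be as in Theorem~\ref{thm:compacton}, and let $B_{\eps(R+2)}(x_i)$, $1\leq i\leq k$, be disjoint balls in $\Omega$. Set $u:=U((\cdot-x_i)/\eps)$ in the $i$-th ball and $u:=b$ elsewhere. If $v$ is close to $u$ in $W^{1,p}$, then it is uniformly close, and in particular takes values in $Y$. For the nonnegative potential $W:=\eps^{-p}W_K$, estimate \eqref{eq:free} and scaling give
\begin{equation}\label{eq:superposition}
\E[v;\Omega]\geq\sum_{i=1}^k\E[v;B_{\eps(R+2)}(x_i)]\geq k\eps^{n-p}m=\E[u;\Omega].
\end{equation}
For small $\eps$ there are uncountably many choices of the centers.
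\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $U$ and $R$ be given by Theorem~\ref{thm:compacton} for $Y=\bS^d$ and $W(y)=1-y\cdot b=\frac12|y-b|^2$. Put $P:=\int_{\R^n}W(U)\,dx>0$. By symmetry $\tilde U:=2(U\cdot b)b-U$ is also a minimizer, and
\[
\int_{\R^n}(U+\tilde U-2b)\,dx=-2Pb.
\]
Choose $r_0\in(0,1)$ with $1-r_0\leq P(2R+6)^{-n}$. Given $r\in(r_0,1)$ and a positive integer $k$, define $\eps=\eps_k$ by $2k\eps^nP=(1-r)|\Omega|$.

As $k\to\infty$, the domain $\Omega$ contains $(1+o(1))|\Omega|\eps^{-n}(2R+6)^{-n}$ disjoint cubes of side $\eps(2R+6)$, and this number eventually exceeds $2k$. Choose $2k$ of these cubes, and in each of them a ball of radius $\eps(R+2)$. Place rescaled copies of $U$ in $k$ of the balls and copies of $\tilde U$ in the others, and extend by $b$. The resulting map $u$ belongs to $\A_r$.

As in \eqref{eq:superposition}, $u$ locally minimizes the energy with potential $\eps^{-p}W$ among all maps into $\bS^d$. Since $\int_\Omega W(v)\,dx$ is constant on $\A_r$, it locally minimizes $\int_\Omega|\nabla v|^p\,dx$ in $\A_r$. Each ball can be moved within its cube, which gives uncountably many local minimizers. Finally, $\int_\Omega|\nabla u|^p\,dx=2k\eps_k^{n-p}\|\nabla U\|_{L^p}^p=c\eps_k^{-p}\to\infty$.
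\end{proof}

\section{Dynamical stability of flat-core equilibria}\label{sect:dynamic}

\subsection{Linearized stability}

We work in the setting of Section~\ref{sect:flow}. For $u\in C^1(\overline\Omega;\R^N)$ let $G_u:=\{x\in\overline\Omega\mid\nabla u(x)\neq0\}$, and define
\[
Q_u(\vp):=\int_{G_u}A(\nabla u)[\nabla\vp]\,dx+\int_\Omega D^2W(u)[\vp]\,dx.
\]
The domain $\X_u$ of this form consists of those $\vp\in L^2(\Omega;\R^N)$ that are of class $H^1$ in a relative neighborhood of each point of $G_u$ and make the first integral finite. In the Dirichlet case we also require the trace of $\vp$ to vanish on $G_u\cap\partial\Omega$. No matching condition is imposed across the critical set of $u$.

\begin{theorem}[Linearized stability]\label{thm:linearized}
Assume \eqref{eq:W}. Let $u\in\V\cap C^1(\overline\Omega)$ be an equilibrium and let $z_1,\dots,z_k\in L^2$. Suppose that
\begin{itemize}
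\item[(a)] $D^2W(u(x))$ is positive definite for every $x\in\overline\Omega\setminus G_u$;
\item[(b)] $Q_u(\vp)>0$ for every nonzero $\vp\in\X_u$ orthogonal to $z_1,\dots,z_k$;
\item[(c)] for every small $a\in\R^k$ there is an equilibrium $u_a\in\V\cap C^1(\overline\Omega)$ with $\E[u_a]=\E[u]$ and $\langle u_a-u,z_i\rangle=a_i$ for all $i$, and $u_a\to u_0=u$ in $C^1(\overline\Omega)$ as $a\to0$.
\end{itemize}
Then $u$ is a local minimizer in $\V$ and is exponentially stable. Moreover, solutions satisfy $\sup_{t\geq1}\|v(t)-u\|_{L^\infty}\to0$ as $v(0)\to u$ in $L^2$.
\end{theorem}

\begin{proof}
\textbf{Step 1} (\textsl{Coercivity})\textbf{.}
We claim that there are $c,\delta>0$ such that
\begin{equation}\label{eq:coercive}
D\E[u_a+\vp]\vp\geq c\|\vp\|^2
\end{equation}
whenever $|a|\leq\delta$ and $\vp\in\V$ is orthogonal to all $z_i$ with $\|\vp\|_{L^\infty}\leq\delta$.

Otherwise there are $a^j\to0$ and nonzero $\vp_j\in\V$, orthogonal to all $z_i$ and tending to zero uniformly, such that $D\E[u_j+\vp_j]\vp_j\leq\|\vp_j\|^2/j$, where $u_j:=u_{a^j}$. Put $\psi_j:=\vp_j/\|\vp_j\|$. Since $D\E[u_j]=0$ and $D^2W$ is continuous,
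\begin{equation}\label{eq:secant}
\int_\Omega\big(A_j[\nabla\psi_j]+D^2W(u)[\psi_j]\big)\,dx\leq o(1),\qquad A_j:=\int_0^1A(\nabla u_j+t\nabla\vp_j)\,dt.
\end{equation}
The elementary inequality $\int_0^1|\xi+t\eta|^{p-2}\,dt\geq c(|\xi|+|\eta|)^{p-2}$ yields
\[
\int_\Omega(|\nabla u_j|+|\nabla\vp_j|)^{p-2}|\nabla\psi_j|^2\,dx\leq C.
\]
This has two consequences, along a subsequence. First, $\int_\Omega|\nabla\vp_j|^p\,dx\leq C\|\vp_j\|^2\to0$, so that $A_j\to A(\nabla u)$ almost everywhere. Second, $\psi_j$ converges weakly in $L^2$ to some $\psi$ orthogonal to all $z_i$, and near each point of $G_u$ the convergence is weak in $H^1$ and strong in $L^2$. Since $A_j\geq0$, Egorov's theorem and weak lower semicontinuity give
\[
\int_{G_u}A(\nabla u)[\nabla\psi]\,dx\leq\liminf_{j\to\infty}\int_\Omega A_j[\nabla\psi_j]\,dx.
\]
In particular $\psi\in\X_u$.

By (a), we have $D^2W(u)\geq c_0I$ with $c_0>0$ outside a compact subset of $G_u$. On that subset $\psi_j\to\psi$ in $L^2$. Therefore
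\begin{align*}
\int_\Omega D^2W(u)[\psi_j]\,dx&=\int_\Omega D^2W(u)[\psi]\,dx+\int_\Omega D^2W(u)[\psi_j-\psi]\,dx+o(1)\\
&\geq\int_\Omega D^2W(u)[\psi]\,dx+c_0(1-\|\psi\|^2)+o(1).
\end{align*}
Now \eqref{eq:secant} implies $Q_u(\psi)+c_0(1-\|\psi\|^2)\leq0$. This is impossible if $\psi=0$, and contradicts (b) otherwise.

\textbf{Step 2} (\textsl{Gradient inequality})\textbf{.}
Let $v\in\V$ be uniformly close to $u$. Set $a_i:=\langle v-u,z_i\rangle$ and $\vp:=v-u_a$. By (c), estimate \eqref{eq:coercive} applies to $t\vp$ for every $t\in(0,1]$. Hence $t\mapsto\E[u_a+t\vp]$ is nondecreasing, and $\E[v]\geq\E[u_a]=\E[u]$. Thus $u$ is a local minimizer.

Furthermore, \eqref{eq:semiconvex} and \eqref{eq:coercive} give $\E[v]-\E[u]\leq C\,D\E[v]\vp$. If $D\E[v]=\langle f,\cdot\rangle$ with $f\in L^2$, then \eqref{eq:coercive} also gives $c\|\vp\|\leq\|f\|$, and so
\begin{equation}\label{eq:gradient}
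0\leq\E[v]-\E[u]\leq C\|f\|^2.
\end{equation}

\textbf{Step 3} (\textsl{Convergence})\textbf{.}
Let $v$ be a solution with $\eps:=\|v(0)-u\|$ small, and put $H(t):=\E[v(t)]-\E[u]$. By Proposition~\ref{prop:flow}, $\|v(t)-u\|\leq C\eps$ on $[0,1]$. By \eqref{eq:semiconvex},
\[
H\leq-\frac12\frac{d}{dt}\|v-u\|^2+\frac\Lambda2\|v-u\|^2.
\]
Integrating over $(0,1)$ and using the monotonicity of $H$, we obtain $H(1)\leq C\eps^2$.

In particular $\|\nabla v(t)\|_{L^p}$ is bounded for $t\geq1$, uniformly in $\eps\leq1$. By the compactness of $\V\subset C(\overline\Omega)$, for $t\geq1$ the smallness of $\|v(t)-u\|$ implies that of $\|v(t)-u\|_{L^\infty}$. So there is $\rho>0$, independent of $v$, such that Step~2 applies to $v(t)$ if $t\geq1$ and $\|v(t)-u\|<\rho$.

Let $[1,T)$ be the maximal interval on which $\|v(t)-u\|<\rho$. There \eqref{eq:gradient} gives $0\leq H\leq C\|v_t\|^2=-CH'$. Hence $H(t)\leq C\eps^2e^{-2ct}$. Also $\|v_t\|\leq-C(\sqrt H)'$ as long as $H>0$, while $v$ is stationary once $H$ vanishes. Consequently,
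\[
\int_t^T\|v_t(\tau)\|\,d\tau\leq C\sqrt{H(t)}\leq C\eps e^{-ct}\qquad(1\leq t<T).
\]
For small $\eps$ this shows that $T=\infty$, that $\sup_t\|v(t)-u\|\leq C\eps$, and that \eqref{eq:expstable} holds for some $u_\infty\in\V$. The limit $u_\infty$ is a fixed point of the semiflow, hence an equilibrium. Lower semicontinuity and Step~2 give $\E[u_\infty]=\E[u]$. The last assertion follows again from the compactness of $\V\subset C(\overline\Omega)$.
\end{proof}

\subsection{Alternating equilibria}

\begin{definition}\label{def:alternating}
An equilibrium $u\in C^1([0,1])$ of \eqref{eq:TY} is \emph{alternating} if there are $k\geq0$ and points $0=\alpha_0<\beta_0<\alpha_1<\dots<\alpha_{k+1}<\beta_{k+1}=1$ such that $|u|=1$ on each $[\beta_i,\alpha_{i+1}]$ and $u'\neq0$ on the rest of $[0,1]$.
\end{definition}

Thus each of the $k+1$ humps of $u$ has a flat part of positive length.

\begin{proof}[Proof of Theorem~\ref{thm:TY}]
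After rescaling time, \eqref{eq:TY} is the Dirichlet gradient flow for an even potential with $W'(y)=\lambda^{-1}|y|^{q-2}y(|y|^r-1)$. This potential satisfies \eqref{eq:W} and $W''(\pm1)>0$, so (a) of Theorem~\ref{thm:linearized} holds.

Let $I_i:=(\alpha_i,\beta_i)$, and let $z_i:=u'\mathbf 1_{I_i}$ for $1\leq i\leq k$. Shifting each layer $u|_{I_i}$, $1\leq i\leq k$, by a small amount $s_i$ produces an equilibrium with the same energy. Its inner product with $z_i$ is a $C^1$ function of $s_i$ alone, with derivative $-\|z_i\|^2$ at zero. Hence (c) holds.

To prove (b), fix $i\in\{0,\dots,k+1\}$ and put $w:=|u'|$ and $\rho:=(p-1)w^{p-2}$ on $I_i$. Differentiating the equation gives $(\rho w')'=W''(u)w$. Let $d$ be the distance to $\{|u|=1\}$. The first integral
\[
(1-\tfrac1p)w^p=W(u)-W(1)\leq C(1-|u|)^2
\]
shows that $(1-|u|)^{1-2/p}$ is Lipschitz, and hence that $\rho\leq Cd^2$.

Let $\vp\in\X_u$, and let $\zeta$ be a cutoff function with $\zeta=0$ for $d\leq\delta$, $\zeta=1$ for $d\geq2\delta$, and $|\zeta'|\leq C/\delta$. Integration by parts gives
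\[
\int_{I_i}\big(\rho|(\zeta\vp)'|^2+W''(u)(\zeta\vp)^2\big)\,dx=\int_{I_i}\rho w^2\big|(\zeta\vp/w)'\big|^2\,dx.
\]
As $\delta\to0$ we have $\int_{I_i}\rho|\zeta'|^2\vp^2\,dx\leq C\int_{I_i\cap\{d<2\delta\}}\vp^2\,dx\to0$. Using Fatou's lemma and summing over $i$, we obtain
\[
Q_u(\vp)\geq\sum_{i=0}^{k+1}\int_{I_i}\rho w^2\big|(\vp/w)'\big|^2\,dx+W''(1)\int_{\{|u|=1\}}\vp^2\,dx.
\]
If $Q_u(\vp)\leq0$, then $\vp$ vanishes on the flat parts and $\vp=c_iw$ on $I_i$. The Dirichlet condition forces $c_0=c_{k+1}=0$, and orthogonality to $z_i$ forces $c_i=0$ for the other indices. This proves (b).

Theorem~\ref{thm:linearized} now gives exponential stability, and controls the uniform norm for $t\geq1$. For $t\leq1$ it suffices to compare $v$ with the super- and subsolutions $u\pm e^{\Lambda t}\|v(0)-u\|_{L^\infty}$.
\end{proof}

\subsection{A calibrated soliton}

We turn to Theorem~\ref{thm:dynamic}. Write $y=(y',y_{n+1})\in\R^n\times\R$. Let $\Sigma\subset\R^{n+1}$ be a smoothly embedded $n$-sphere, rotationally symmetric about the $y_{n+1}$-axis, which is flat near both poles and has the origin as a pole. Let $(f(\sigma),g(\sigma))$, $\sigma\in[0,L]$, be its arclength parametrized profile, ending at the origin. Thus $f=\sigma$ near $0$ and $f=L-\sigma$ near $L$.

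The equation $r\sigma'(r)=f(\sigma(r))$ has an increasing solution mapping $(0,\infty)$ onto $(0,L)$, which is linear for small $r$ and equals $L-1/r$ for large $r$. Then
\[
U_*(x):=\Big(f(\sigma(|x|))\frac{x}{|x|},\,g(\sigma(|x|))\Big)
\]
is a conformal diffeomorphism of $\R^n$ onto $\Sigma\setminus\{0\}$, and $U_*(x)=(x/|x|^2,0)$ for large $|x|$. We orient $\Sigma$ by $U_*$, and define $\ell>0$ on $\Sigma\setminus\{0\}$ by
\[
(\nabla U_*)^T\nabla U_*=\ell(U_*)^2I.
\]
Near the origin $\ell(y)=|y|^2$, so $\ell$ extends smoothly to $\Sigma$ with $\ell(0)=0$.

Let $Y$ be a thin closed tubular neighborhood of $\Sigma$, with nearest point projection $P:Y\to\Sigma$. Then $Y$ is as in Section~\ref{sect:homotopy}, and $\pi_n(Y,0)\cong\Z$ via the degree of $P\circ v$. Consider the continuous $n$-form
\[
\omega:=P^*(\ell^{p-n}\mathrm{vol}_\Sigma),
\]
which is smooth and closed away from $P^{-1}(0)$. Its norm is $s(y)^{p-n}$, where $s$ is the product of $\ell\circ P$ and a smooth positive function that equals $1$ on $\Sigma$ and near $0$. With $c_*:=n^{p/2-1}$ we define
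\[
W_*(y):=c_*\Big(1-\frac np\Big)s(y)^p+\dist(y,\Sigma)^2.
\]
This function is of class $C^2$ near $Y$, and on $Y$ it vanishes only at $0$. On a small closed ball $\mathcal O\subset\operatorname{int}Y$ centered at $0$ it is convex, since
\begin{equation}\label{eq:Wnear0}
W_*(y)=c_*(1-\tfrac np)|y'|^{2p}+y_{n+1}^2\qquad(y\in\mathcal O).
\end{equation}
We write $\E_*$ for the corresponding energy.

For $\xi\in\R^{(n+1)\times n}$ let $t:=|\xi|/\sqrt n$ and $J:=\sqrt{\det\xi^T\xi}$, and let $\omega_y(\xi)$ be the value of $\omega$ at $y$ on the columns of $\xi$. Then
\begin{equation}\label{eq:F}
\begin{split}
F(y,\xi)&:=\tfrac1p|\xi|^p+W_*(y)-c_*\omega_y(\xi)\\
&=\dist(y,\Sigma)^2+c_*\big(\tfrac npt^p+(1-\tfrac np)s^p-t^ns^{p-n}\big)\\
&\qquad+c_*s^{p-n}(t^n-J)+c_*\big(s^{p-n}J-\omega_y(\xi)\big).
\end{split}
\end{equation}
All four terms are nonnegative: the second by Young's inequality, the third by the inequality of arithmetic and geometric means, and the fourth by the definition of $s$. They all vanish at $(U_*,\nabla U_*)$. In particular,
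\[
m_*:=\E_*[U_*;\R^n]=c_*\int_\Sigma\ell^{p-n}\,\mathrm{vol}_\Sigma.
\]

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $v\in W^{1,p}_{\rm loc}(\R^n;Y)$ tend to $0$ at infinity. If $\deg(P\circ v)\neq0$ and $\E_*[v;\R^n]\leq m_*$, then $v=U_*\circ\Phi$ for an isometry $\Phi$ of $\R^n$.
\end{lemma}

\begin{proof}
After a reflection of $\R^n$ the degree is positive. The degree formula states that $\int(P\circ v)^*(\chi\,\mathrm{vol}_\Sigma)=\deg(P\circ v)\int_\Sigma\chi\,\mathrm{vol}_\Sigma$ for $\chi\in C_c(\Sigma\setminus\{0\})$. Since $c_*|v^*\omega|$ is bounded by the energy density, it extends to $\chi=\ell^{p-n}$ by dominated convergence. Hence
\[
m_*\geq\E_*[v;\R^n]=m_*\deg(P\circ v)+\int_{\R^n}F(v,\nabla v)\,dx,
\]
and so $F(v,\nabla v)=0$ almost everywhere. By \eqref{eq:F}, $v$ takes values in $\Sigma$, and a.e.\ in $\{v\neq0\}$ its differential is conformal with factor $\ell(v)$ and preserves orientation. Thus $\Phi:=U_*^{-1}\circ v$ satisfies $\nabla\Phi\in SO(n)$ a.e.\ in this nonempty open set. By Liouville's rigidity theorem, $\Phi$ is a rigid motion on each component. Since $|\Phi|$ would blow up at any boundary point of a component, we have $\{v\neq0\}=\R^n$.
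\end{proof}

Let $\mathcal K$ be the space of Killing fields $X(x)=Mx+e$, where $M^T=-M$ and $e\in\R^n$. Fix a ball $B=B_{R_0}$ such that, outside $B$, the map $U_*$ equals $(x/|x|^2,0)$ and takes values in $\frac12\mathcal O$. For $\vp\in H^1_{\rm loc}(\R^n;\R^{n+1})$ let
\[
Q_*(\vp):=\int_{\R^n}\big(A(\nabla U_*)[\nabla\vp]+D^2W_*(U_*)[\vp]\big)\,dx\in(-\infty,\infty].
\]
This is well defined because the integrand is nonnegative outside $B$.

\begin{lemma}[Nondegeneracy]\label{lem:kernel}
If $Q_*(\vp)\leq0$, then $\vp=(\nabla U_*)X$ for some $X\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $q_x$ be the Hessian of $F$ at $(U_*(x),\nabla U_*(x))$. It is nonnegative, since $F$ attains its minimum there. If $\psi\in C_c^\infty$, then $\int(U_*+\eps\psi)^*\omega$ is independent of small $\eps$, because $\omega$ is smooth and closed near $U_*(\supp\psi)$. Differentiating twice in $\eps$, we obtain
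\begin{equation}\label{eq:squares}
Q_*(\psi)=\int_{\R^n}q_x[(\psi,\nabla\psi)]\,dx.
\end{equation}
By density this holds for all compactly supported $\psi\in H^1$.

Outside $B$ the form $A(\nabla U_*)$ is comparable to $|x|^{4-2p}I$, and \eqref{eq:Wnear0} gives $D^2W_*(U_*)\geq c|x|^{2-2p}I$. Since $Q_*(\vp)<\infty$, it follows that
\[
\int_{\R^n\setminus B}|x|^{4-2p}\big(|\nabla\vp|^2+|x|^{-2}|\vp|^2\big)\,dx<\infty.
\]
Hence $Q_*(\zeta_R\vp)\to Q_*(\vp)$ as $R\to\infty$, where $\zeta_R$ is a standard cutoff between $B_R$ and $B_{2R}$. By \eqref{eq:squares} we conclude that $q_x[(\vp,\nabla\vp)]=0$ for a.e.\ $x$. Thus each of the four terms in \eqref{eq:F}, evaluated at $(U_*+\eps\vp,\nabla U_*+\eps\nabla\vp)$, has vanishing second derivative at $\eps=0$.

The first term shows that $\vp$ is tangent to $\Sigma$, so $\vp=(\nabla U_*)X$ with $X\in H^1_{\rm loc}$. Put $\mu:=\ell(U_*)$ and $S:=\frac12(\nabla X+\nabla X^T)$. Denoting derivatives at $\eps=0$ by dots, we compute for $\Gamma:=\xi^T\xi$ that
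\[
\dot\Gamma=2\mu(X\cdot\nabla\mu)I+2\mu^2S,\qquad\dot t=X\cdot\nabla\mu+\frac\mu n\operatorname{tr}S,\qquad\dot s=X\cdot\nabla\mu.
\]
The second derivative of the second term is a positive multiple of $(\dot t-\dot s)^2$, so $\operatorname{tr}S=0$. Since $t^n-J=(\operatorname{tr}\Gamma/n)^{n/2}-\sqrt{\det\Gamma}$, that of the third term is a positive multiple of the squared norm of the trace-free part of $\dot\Gamma$. Hence $S=0$, that is, $X\in\mathcal K$.
\end{proof}

\subsection{Nondegenerate compactons}

We now perturb $W_*$ so that its minimum becomes nondegenerate.

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
\textbf{Step 1} (\textsl{The potentials})\textbf{.}
There are polynomials $W_j$ satisfying \eqref{eq:W} and
\begin{equation}\label{eq:Wj}
W_j\to W_*\text{ in }C^2(Y),\qquad W_j(0)=0,\qquad\nabla W_j(0)=0,\qquad D^2W_j>0\text{ on }\mathcal O.
\end{equation}
Indeed, approximate $W_*+|y|^2/j$ in $C^2(Y)$ by a polynomial with error $o(1/j)$, and subtract its first-order Taylor polynomial at $0$. Then add $(|y|/L')^{2M}$, where $Y\subset B_{L'/2}$ and the integer $M=M_j$ is large. This last term is small in $C^2(Y)$ and ensures \eqref{eq:W}.

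As $W_*$ is positive on $Y\setminus\{0\}$, each $W_j$ with large $j$ satisfies \eqref{eq:quadratic}, with constants depending on $j$. Let $\E_j$ be its energy, and let $U_j$ be a compactly supported minimizer from Theorem~\ref{thm:compacton}, with energy $m_j$. We pass to subsequences without relabeling.

\textbf{Step 2} (\textsl{Convergence to $U_*$})\textbf{.}
Since $\Sigma$ is flat near $0$, the map $\zeta_RU_*$ takes values in $\Sigma$ and is essential for large $R$. Its $\E_*$-energy tends to $m_*$ as $R\to\infty$, because its energy density is $O(|x|^{-2p})$ uniformly in $R$. Using it as a competitor, we obtain $\limsup_jm_j\leq m_*$.

For each $\eta>0$ we have $W_j\geq c(\eta)>0$ on $Y\setminus B_\eta$ for all large $j$. Thus Lemma~\ref{lem:bump} applies with $\eta=\eta_0$. After translations, $U_j$ converges locally uniformly and weakly in $W^{1,p}_{\rm loc}$ to a map $v$ such that, for some $R$, the class $[v;B_R]$ is nontrivial and $|v|\leq\eta_0$ outside $B_R$. Since $W_j\geq0$ on $Y$, we have $\E_*[v;\R^n]\leq m_*$. Being uniformly continuous, $v$ therefore tends to $0$ at infinity, and $\deg(P\circ v)\neq0$. By Lemma~\ref{lem:unique} we may assume, after an isometry of $\R^n$, that $v=U_*$.

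Lower semicontinuity now gives
\[
\limsup_{j\to\infty}\E_j[U_j;\R^n\setminus B_R]\leq m_*-\E_*[U_*;B_R],
\]
and the right-hand side tends to $0$ as $R\to\infty$. On the other hand, by uniform H\"older continuity, $|U_j(x)|\geq\eta$ implies $\E_j[U_j;B_1(x)]\geq c(\eta)>0$ for large $j$. Hence $U_j\to U_*$ uniformly on all of $\R^n$.

In particular, for large $j$ the map $U_j$ takes values in the interior of $Y$, and so solves $\Delta_pU_j=\nabla W_j(U_j)$ in $\R^n$. By Proposition~\ref{prop:regularity}, $U_j\in C^1_c$ and $U_j\to U_*$ in $C^1_{\rm loc}$. Therefore, for large $j$,
\begin{equation}\label{eq:core}
\nabla U_j\neq0\ \text{ on }\overline B,\qquad D^2W_j(U_j)>0\ \text{ on }\R^n\setminus B.
\end{equation}

\textbf{Step 3} (\textsl{Nondegeneracy})\textbf{.}
Let $X_1,\dots,X_l$ be a basis of $\mathcal K$ and put $z_i:=\mathbf 1_B(\nabla U_*)X_i$. These functions are linearly independent. Define $Q_{U_j}$ and $\X_{U_j}$ with $\R^n$ and $W_j$ in place of $\Omega$ and $W$. We claim that, for large $j$,
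\begin{equation}\label{eq:nondeg}
Q_{U_j}(\vp)>0\quad\text{for all nonzero }\vp\in\X_{U_j}\text{ orthogonal to }z_1,\dots,z_l.
\end{equation}
Suppose that $\vp_j$ violates this for infinitely many $j$. By \eqref{eq:core}, $\vp_j$ cannot vanish identically on $B$, so we may assume $\|\vp_j\|_{L^2(B)}=1$. Then \eqref{eq:core} and $Q_{U_j}(\vp_j)\leq0$ give
\[
\int_{G_{U_j}}A(\nabla U_j)[\nabla\vp_j]\,dx\leq C.
\]
On any fixed ball, $|\nabla U_j|$ is bounded away from zero for large $j$. By the Poincar\'e inequality, a subsequence of $\vp_j$ thus converges weakly in $H^1$ on every ball. The limit $\vp$ is orthogonal to all $z_i$ and satisfies $\|\vp\|_{L^2(B)}=1$.

The integrand of $Q_{U_j}(\vp_j)$ is nonnegative outside $B$, so its integral over $B_R$ is nonpositive for every $R>R_0$. Letting $j\to\infty$ and then $R\to\infty$, we obtain $Q_*(\vp)\leq0$. By Lemma~\ref{lem:kernel}, $\mathbf 1_B\vp$ lies in the span of the $z_i$. Hence $\vp=0$ on $B$, a contradiction. This proves \eqref{eq:nondeg}.

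Let $\Phi_X$ be the rigid motion generated by $X\in\mathcal K$ in unit time. The map
\begin{equation}\label{eq:chart}
\mathcal K\ni X\mapsto\big(\langle U_j\circ\Phi_X-U_j,z_i\rangle\big)_{i=1}^l\in\R^l
\end{equation}
is of class $C^1$, and its differential at $0$ converges to the Gram matrix of the $z_i$. So it is a local diffeomorphism near $0$ for large $j$.

\textbf{Step 4} (\textsl{Superposition})\textbf{.}
Fix a large $j$, put $W:=W_j$ and $U:=U_j$, and choose $R>R_0$ with $\supp U\subset B_R$. By rescaling space and time we may assume $\eps=1$. The map $u=\sum_iU(\cdot-x_i)$ is an equilibrium, and we apply Theorem~\ref{thm:linearized} with the translates of $z_1,\dots,z_l$ to all the points $x_i$.

Condition (a) follows from \eqref{eq:core}. If $\vp\in\X_u$, then $\vp^i:=\mathbf 1_{B_R}\vp(\cdot+x_i)$ belongs to $\X_U$, and
\[
Q_u(\vp)=\sum_{i=1}^kQ_U(\vp^i)+\int_{\Omega\setminus\bigcup_iB_R(x_i)}D^2W(0)[\vp]\,dx.
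\]
Hence (b) follows from \eqref{eq:nondeg}. Finally, small independent rigid motions of the $k$ compactons give equilibria with the same energy, and so (c) follows from the local invertibility of \eqref{eq:chart}.
\end{proof}

\begin{remark}[Robustness]
The proof applies to any sequence of potentials satisfying \eqref{eq:W} and \eqref{eq:Wj}. Hence the conclusion holds for every $W$ sufficiently close to $W_*$ in $C^2(Y)$ that satisfies \eqref{eq:W} and the last three conditions of \eqref{eq:Wj}. No symmetry of $W$ is needed.
\end{remark}

\section{Rigidity below the threshold}\label{sect:rigidity}

In this section $p\in(1,\infty)$, $W\in C^2(\R^N)$, and $\Omega$ is uniformly convex. If $n\geq2$, we assume $0\in\Omega$.

\begin{lemma}\label{lem:trace}
If $n\geq2$, then every local minimizer $u$ has constant trace on $\partial\Omega$.
\end{lemma}

\begin{proof}
Near $\partial\Omega$ we use the coordinates $y\pm t\nu(y)$, where $y\in\partial\Omega$, $t>0$, and $\nu$ is the outer normal. Let $\kappa_i>0$ be the principal curvatures, $H:=\sum_i\kappa_i$, and $\nabla_\top$ the gradient along the parallel hypersurfaces.

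We first compare $u$ with $u(\cdot/s)$ for $s\downarrow1$. Since $W(u)$ is bounded, this gives $\int_{\Omega\setminus s^{-1}\Omega}|\nabla u|^p\,dx\leq C(s-1)$. By convexity, for small $h$ we thus have
\begin{equation}\label{eq:layer}
\int_0^h\!\!\int_{\partial\Omega}|\nabla u(y-t\nu)|^p\,dy\,dt\leq Ch.
\end{equation}

Extend $u$ by reflection, $u(y+t\nu):=u(y-t\nu)$. Let $e$ be the energy density of the extended map, and put $e_\pm(y,t):=e(y\pm t\nu)$. The reflection reverses the normal derivative and multiplies the derivative in the $i$-th principal direction by $(1-t\kappa_i)/(1+t\kappa_i)$. Hence
\begin{equation}\label{eq:gain}
e_--e_+\geq ct\,T,\qquad T(y,t):=\big(|\nabla u|^{p-2}|\nabla_\top u|^2\big)(y-t\nu),
\end{equation}
where $T:=0$ if $\nabla u=0$.

Let $\mu$ be a smooth radial probability density on $\R^n$ that is positive exactly on $B_1$, and let $\chi_h(x):=\int\mathbf 1_\Omega(x-hz)\mu(z)\,dz$. For small $h$ we have $\E[u(\cdot+hz);\Omega]\geq\E[u;\Omega]$ for all $z\in B_1$. Averaging with respect to $\mu$ gives
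\begin{equation}\label{eq:average}
0\leq\int_{\R^n\setminus\Omega}e\chi_h\,dx-\int_\Omega e(1-\chi_h)\,dx=\int_0^h\!\!\int_{\partial\Omega}(e_+w_+-e_-w_-)\,dy\,dt,
\end{equation}
with the nonnegative weights
\[
w_+:=\chi_h(y+t\nu)\prod_i(1+t\kappa_i),\qquad w_-:=\big(1-\chi_h(y-t\nu)\big)\prod_i(1-t\kappa_i).
\]
To expand them, put $\tau:=t/h$ and
\[
G(\tau):=\int_{\{z_n>\tau\}}\mu\,dz,\qquad G_1(\tau):=\frac12\int_{\R^{n-1}}z_1^2\,\mu(z',\tau)\,dz'.
\]
In principal coordinates at $y$, the domain is $\{x_n<-\frac12\sum_i\kappa_ix_i^2+O(|x'|^3)\}$. Therefore
\begin{align*}
\chi_h(y+t\nu)&=G(\tau)-hHG_1(\tau)+O(h^2),\\
1-\chi_h(y-t\nu)&=G(\tau)+hHG_1(\tau)+O(h^2),
\end{align*}
and so, uniformly in $y$ and $\tau\in[0,1]$,
\[
w_\pm=G(\tau)\pm hHk(\tau)+O(h^2),\qquad k(\tau):=\tau G(\tau)-G_1(\tau).
\]
In particular $w_+\geq c$ for $t\leq h/2$. We write $e_+w_+-e_-w_-=e_-(w_+-w_-)-(e_--e_+)w_+$ in \eqref{eq:average}, and use \eqref{eq:layer} and \eqref{eq:gain}. With $f(t):=\int_{\partial\Omega}He_-\,dy$ we obtain
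\begin{equation}\label{eq:T}
\frac ch\int_{h/4}^{h/2}\!\!\int_{\partial\Omega}T\,dy\,dt\leq I(h)+Ch,\qquad I(h):=\frac1h\int_0^hf(t)k(t/h)\,dt.
\end{equation}

By the radial symmetry of $\mu$,
\[
\int_0^1k\,d\tau=\frac12\int_{\{z_n>0\}}(z_n^2-z_1^2)\mu\,dz=0.
\]
Thus $K(\tau):=\int_0^\tau k$ vanishes for $\tau\geq1$ and satisfies $|K(\tau)|\leq C\tau$. For a fixed small $h_0$, Fubini's theorem gives
\[
\int_\eps^{h_0}I(h)\,\frac{dh}h=\int_0^{h_0}\frac{f(t)}t\big(K(t/\eps)-K(t/h_0)\big)\,dt.
\]
By \eqref{eq:layer} this stays bounded as $\eps\to0$. Hence $\liminf_{h\to0}I(h)\leq0$, and the left-hand side of \eqref{eq:T} tends to zero along some sequence $h_j\to0$.

If $p\geq2$, then $|\nabla_\top u|^p\leq T$. If $p<2$, then $|\nabla_\top u|=T^{1/2}|\nabla u|^{(2-p)/2}$, and we use the Cauchy--Schwarz inequality and \eqref{eq:layer}. In both cases the mean of $|\nabla_\top u|$ over $\{h_j/4<t<h_j/2\}$ tends to zero. So there are $t_j\to0$ such that the maps $y\mapsto u(y-t_j\nu(y))$ have gradients tending to zero in $L^1(\partial\Omega)$. These maps converge to the trace of $u$ in $L^p(\partial\Omega)$. Since $\partial\Omega$ is connected, the trace is constant.
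\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $u$ be a local minimizer. If $n\geq2$, let $b$ be its constant trace. We then extend $u$ by $b$ to $\R^n$ and normalize $W(b)=0$.

\textbf{Case 1} ($n\geq2$ and $p\leq n$)\textbf{.}
Let $u_s:=u(\cdot/s)$, which tends to $u$ in $W^{1,p}(\Omega)$ as $s\to1$. Put
\[
E_1:=\frac1p\int_\Omega|\nabla u|^p\,dx,\qquad E_0:=\int_\Omega W(u)\,dx,\qquad g(s):=s^{n-p}E_1+s^nE_0.
\]
For $s<1$ we have $\E[u_s;\Omega]=g(s)$. For $s>1$ we have $\E[u_s;\Omega]\leq g(s)+o(s-1)$, because $W(u)$ has zero trace. Local minimality thus implies $g'(1)=0$ and $g''(1)\geq0$. From $g'(1)=0$ we compute $g''(1)=-p(n-p)E_1$. If $p<n$, then $E_1=0$ and $u$ is constant.

If $p=n$, then $E_0=0$, so that $\E[u_s;\Omega]=\E[u;\Omega]$ for $s<1$. Hence $u_s$ is also a local minimizer for $s<1$ close to $1$. Its Euler--Lagrange equation reads $s^{-p}\Delta_pu=\nabla W(u)$ in $\Omega$. Comparing this with the equation for $s=1$, we find $\Delta_pu=0$. Testing with $u-b\in W^{1,p}_0$ gives $u\equiv b$.

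\textbf{Case 2} ($n=1$ and $p\leq2$)\textbf{.}
Let $\Omega=(0,1)$ and extend $u$ by reflection at both endpoints. Then
\[
\E[u(\cdot+h);\Omega]+\E[u(\cdot-h);\Omega]=2\E[u;\Omega].
\]
Hence, for small $h>0$, the map $u(\cdot+h)$ has the same energy as $u$ and is a local minimizer. Its natural boundary condition gives $u'(h)=0$. So $u$ equals a constant $b$ near $0$, and $\nabla W(b)=0$. With $w:=|u'|^{p-2}u'$, the Euler--Lagrange equation becomes
\[
u'=|w|^{\frac{2-p}{p-1}}w,\qquad w'=\nabla W(u).
\]
This system is locally Lipschitz for $p\leq2$, and hence $u\equiv b$.

\textbf{Case 3} ($N=1$ and $p>n\geq2$)\textbf{.}
By Proposition~\ref{prop:regularity}, $u\in C^1(\overline\Omega)$. Lemma~\ref{lem:trace} and the Neumann condition give $\nabla u=0$ on $\partial\Omega$. In particular $W(u)=o(\dist(\cdot,\partial\Omega))$. For a unit vector $e$, the translate $u^h:=u(\cdot+he)$ therefore satisfies
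\[
\E[u^h;\Omega]=\E[u;\Omega]-\E[u;\Omega\setminus(\Omega+he)]\leq\E[u;\Omega]+o(h^2).
\]
Let $v_h:=\max\{u,u^h\}$. Since $\E[v_h]+\E[\min\{u,u^h\}]=\E[u]+\E[u^h]$, local minimality gives $\E[v_h]\leq\E[u]+o(h^2)$.

Let $\psi\in C_c^\infty(\{\nabla u\neq0\})$. For each fixed $\tau\in\R$ and small $h>0$,
\[
0\leq\E[v_h+\tau h\psi]-\E[u]\leq\tau h\,D\E[v_h]\psi+C\tau^2h^2+o(h^2).
\]
As $\tau$ is arbitrary, $D\E[v_h]\psi=o(h)$. On $\{\nabla u\neq0\}$ the function $u$ is of class $C^2$. Thus $(v_h-u)/h$ is uniformly Lipschitz near $\supp\psi$ and converges there to $(\partial_eu)^+$. It follows that $\vp=(\partial_eu)^+$ is a nonnegative weak solution of the locally uniformly elliptic equation
\[
\Div(A(\nabla u)\nabla\vp)=W''(u)\vp\quad\text{in }\{\nabla u\neq0\}.
\]
By the strong maximum principle, on each component of this set either $\partial_eu>0$ everywhere or $\partial_eu\leq0$ everywhere. Since $e$ is arbitrary, $\nabla u/|\nabla u|$ is constant on each component, and $u$ is locally a function of one variable there.

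Suppose that $\nabla u(x_0)\neq0$. In the hyperplane through $x_0$ orthogonal to $\nabla u(x_0)$, the set where $\nabla u=\nabla u(x_0)$ is then both open and closed. So it is the whole hyperplane, which is impossible because $\nabla u$ has compact support. Hence $u$ is constant.
\end{proof}

\begin{remark}
All competitors in this section are uniformly bounded, so the proof also applies to bounded local minimizers with respect to the $L^2$ topology. An exponentially stable equilibrium has this minimality property, since the energy is lower semicontinuous and decreases along the flow. The range of $p$ in Theorem~\ref{thm:dynamic} is therefore optimal as well.
\end{remark}

\end{document}
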